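\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\oQ}{\overline Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Bayes-optimal policies attain the Graves--Lai bound\\ in linear bandits}
\author{Claude}
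\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic programming yields the bandit policy whose regret is smallest on average over a prior. We prove that in Gaussian linear bandits with finitely many actions, this policy is also asymptotically optimal at every fixed parameter with a unique best action: its regret divided by $\log T$ converges to the Graves--Lai constant, which optimistic algorithms can miss by an arbitrary factor. The result holds for every Gaussian prior, including the improper flat one. We pass from Bayesian to frequentist bounds with the extended Ville's inequality of Wang and Ramdas, applied to the product of a possibly nonintegrable mixture and a supermartingale derived from Bellman's equation. For the flat prior we also obtain a bound of order $\sqrt T$, up to logarithms, at all parameters.
\end{abstract}

\setcounter{tocdepth}{1}
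\tableofcontents

\section{Introduction}

The classical Bayesian solution of a bandit problem is a dynamic program. Given a prior and a horizon $T$, backward induction over posteriors produces a policy with the least regret \emph{on average over the prior} \citep{bellman,berry}. Such an average places no direct constraint on any single parameter, since each one has prior probability zero. In this work we determine the regret of this policy at a fixed parameter in the standard model with dependent arms, the linear bandit.

To recall the model, let $\cX$ be a set of $K\ge2$ actions that spans $\R^d$. In round $t$ one chooses $A_t\in\cX$ and receives $Y_t=\ip{A_t}{\theta}+\varepsilon_t$, where $\theta$ is unknown and the $\varepsilon_t$ are independent standard normals. The \emph{gap} of $x$ is $\Delta_x=\max_{y\in\cX}\ip{y-x}{\theta}$, and the \emph{regret} is $R_T=\sum_{t\le T}\Delta_{A_t}$. Write $\|v\|_B^2=v^\top Bv$. When $\theta$ has a unique best action $x^*$, define
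\begin{equation}\label{eq:GL}
\GL(\theta)=\inf\Big\{\sum_x\alpha_x\Delta_x:\ \|x^*-x\|^2_{H(\alpha)^{-1}}\le\frac{\Delta_x^2}2\ \text{ for all }x\ne x^*\Big\},
\end{equation}
where $\alpha\in[0,\infty)^{\cX}$ ranges over the weights for which $H(\alpha)=\sum_x\alpha_xxx^\top$ is invertible. Every policy whose expected regret is subpolynomial at all parameters satisfies
\begin{equation}\label{eq:lower}
\liminf_{T\to\infty}\E R_T/\log T\ge\GL(\theta).
\end{equation}
This extension of the bound of \citet{lairobbins} is due to \citet{graves}, and in the linear case to \citet{ls17}. The latter write $x$ for $x^*-x$ in the constraint, which gives the same infimum because $\alpha_{x^*}$ costs nothing.

Attaining \eqref{eq:lower} can require playing an action that is already known to be bad, for what it reveals about other actions. \citet{ls17} show that optimistic algorithms therefore miss the constant by arbitrarily large factors, and argue that Thompson sampling fails for the same reason. The bound has been attained by algorithms designed around the program \eqref{eq:GL} or its dual \citep{ls17,combes,degenne,kirschner}. This leaves a basic question. Does the exact Bayesian solution attain \eqref{eq:lower}, or does it share the defect of its popular approximation? With dependent arms, we are not aware of even a logarithmic upper bound for it.

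The Bayesian and frequentist laws of the data are linked by a mixture of likelihood ratios. For the flat prior this mixture has infinite mean. Following \citet{robbins}, \citet{wr} developed a theory of such nonintegrable supermartingales, with a maximal inequality that needs only a \emph{truncated} mean. We build on that idea. It is useful for proper priors as well, because the cost of a misleading posterior lies on the boundary of integrability, where truncated means are far smaller than full ones.

\paragraph{Contextualized contributions.}
We prove that every Bayes-optimal policy satisfies $R_T/\log T\to\GL(\theta)$ in $L^1$, for every finite action set, every Gaussian or flat prior, and every $\theta$ with a unique best action (Theorem~\ref{thm:main}). For the flat prior we add a bound that is uniform in $\theta$ (Theorem~\ref{thm:flat}).

The closest published result is by \citet{lat16}. For two independent Gaussian arms, he shows that the Bayes-optimal policy has logarithmic frequentist regret with an unspecified constant, by comparing it with an index policy. He lists linear bandits among the open directions. Also for independent arms, \citet{lai87} shows that an upper confidence rule is asymptotically Bayes, and \citet{kaufmann} shows that a rule based on posterior quantiles attains the Lai--Robbins bound. These arguments work arm by arm, which \eqref{eq:GL} does not permit. Recently, \citet{fh} converted posterior-averaged regret bounds into bounds at each true parameter, and showed that the normalized payoff of a patient Bayesian agent converges to the full-information payoff. A sharp result is not automatic: in best arm identification, the Bayes-optimal policy has polynomial error at some parameters where exponential error is possible \citep{komiyama}.

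Several ingredients of our proof have precedents. Comparing an optimal policy with one that experiments first goes back at least to \citet{fl}. Dividing by the posterior probability of a favorable event is familiar from the analysis of Thompson sampling \citep{agrawal}. The Gaussian mixture that we use is standard in linear bandits \citep{abbasi}, and the exponential moment of a process with bounded potential is a device of \citet{khas}. What we add is a way to transfer Bellman's equation to a fixed parameter (Proposition~\ref{prop:transfer}), together with stability and localization properties of the Bayes value (Propositions~\ref{prop:stable} and~\ref{prop:local}).

\paragraph{Paper outline.}
Section~\ref{sec:prelim} reviews Bayes-optimal policies and extended supermartingales, and Section~\ref{sec:main} states the main results. Section~\ref{sec:transfer} develops the passage from Bayesian to frequentist bounds. Section~\ref{sec:bellman} collects the consequences of optimality that we need. The longer proofs are in Section~\ref{sec:proofs}, followed by a discussion in Section~\ref{sec:disc}. Appendix~\ref{sec:app} contains some Gaussian calculations.

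\section{Preliminaries}\label{sec:prelim}

Throughout, $L=\log T$, $H=\sum_xxx^\top$, and $\|\Lambda\|$ is the operator norm. We reserve $\theta$ for the true parameter and write $\beta$ for a generic or random one, with gaps $\Delta_x(\beta)$. The symbols $\P,\E$ refer to the true parameter, and $\bP,\bE$ to a Bayesian model. Positive constants $c,C$ may change between occurrences and depend only on $\cX$, the prior and $\theta$. All $o(\cdot)$ terms are deterministic and refer to $T\to\infty$.

\subsection{Review of Bayes-optimal policies}

The prior is $w(d\beta)=\exp(-\frac12\|\beta-m_0\|_{\Lambda_0}^2)\,d\beta$, with $\Lambda_0$ positive semidefinite. It is improper if $\Lambda_0$ is singular, and flat if $\Lambda_0=0$. The policy starts by playing each action once, and we put $t_0=K$. If $\Lambda_0$ is invertible this step may be skipped, in which case $t_0=0$. Let $\cF_t$ be generated by the first $t$ rounds and the policy's random seed, so that $A_{t+1}$ is $\cF_t$-measurable. For $t\ge t_0$ the posterior is $N(m_t,\Lambda_t^{-1})$, where
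\[
\Lambda_t=\Lambda_0+\sum_{j\le t}A_jA_j^\top,\qquad \Lambda_tm_t=\Lambda_0m_0+\sum_{j\le t}A_jY_j .
\]
We write $\bE_t$ for the Bayesian expectation given $\cF_t$. The matrix $\Lambda_{t_0}$ is deterministic and invertible, and all precision matrices below are assumed to dominate it.

Let $\Reg^\pi_s(\beta)$ be the expected regret of a policy $\pi$ over $s$ rounds at parameter $\beta$. For $\beta\sim N(m,\Lambda^{-1})$, put
\[
V_s(m,\Lambda)=\inf_\pi\bE\,\Reg_s^\pi(\beta),\qquad r(x;m,\Lambda)=\bE\,\Delta_x(\beta).
\]
Then $V_0=0$, and Bellman's equation reads
\begin{equation}\label{eq:bellman}
V_s(m,\Lambda)=\min_x\big\{r(x;m,\Lambda)+\bE\,V_{s-1}(m^+,\Lambda^+)\big\}.
\end{equation}
Here $\Lambda^+=\Lambda+xx^\top$ and $m^+=m+(\Lambda^+)^{-1}x\,(Y-\ip xm)$ give the posterior after playing $x$. Two elementary facts will be used often. Stopping a policy early cannot increase its regret, since gaps are nonnegative. Free additional observations cannot increase the expected optimal regret, since they can be ignored.

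\begin{definition}[Bayes-optimal policy]
A policy with horizon $T$ is Bayes-optimal if, for $t_0\le t<T$, the action $A_{t+1}$ attains the minimum in \eqref{eq:bellman} at $(s,m,\Lambda)=(T-t,m_t,\Lambda_t)$. Ties may be broken arbitrarily.
\end{definition}

Along the trajectory we write $r_t=r(A_{t+1};m_t,\Lambda_t)$ and $J_t=V_{T-t}(m_t,\Lambda_t)$. A Bayes-optimal policy thus has $\bE_t\sum_{j=t}^{T-1}r_j=J_t$.

As a fallback in comparisons, we use the UCB policy for $K$ unrelated arms and horizon $T$. In expectation it plays a suboptimal $x$ at most $3+16L/\Delta_x(\beta)^2$ times \citep[proof of Theorem 7.1]{ls20}. Its regret over at most $T$ rounds is therefore bounded by
\[
U(\beta)=3\sum_x\Delta_x(\beta)+\sum_xf(\Delta_x(\beta)),\qquad f(v)=\min\{T|v|,\,16L/|v|\}.
\]
In particular, $V_s(m,\Lambda)\le\bE\,U(\beta)$ for $s\le T$.

\subsection{Review of extended nonnegative supermartingales}

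An adapted $[0,\infty]$-valued process $M$ is an \emph{extended nonnegative supermartingale} (ENSM) if $\E[M_{n+1}\mid\cF_n]\le M_n$ for all $n$. It need not be integrable. Mixtures of ENSMs over $\sigma$-finite measures are ENSMs \citep[Lemma 5.4]{wr}.

\begin{theorem}[Extended Ville's inequality; {\citealp[Theorem 4.1]{wr}}]\label{thm:ville}
If $M$ is an ENSM, $k\ge0$ and $y>0$, then $\P[\exists n\ge k:\ M_n\ge y]\le\E[M_k\wedge y]/y$.
\end{theorem}

For example, let $Z_n$ be $n^{-1/2}$ times the sum of the first $n$ terms of a standard normal sequence. The flat mixture of likelihood ratios is $n^{-1/2}e^{Z_n^2/2}$, an ENSM with infinite mean \citep[Proposition 5.7]{wr}. Direct integration bounds the truncated mean:
\begin{equation}\label{eq:trunc}
\E\big[e^{Z_n^2/2}\wedge y\big]\le1+2\sqrt{\log y},\qquad y\ge1 .
\end{equation}

\subsection{Gaps and Gaussian estimates}

When $\theta$ has a unique best action $x^*$, define
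\[
|h|_*=\max_{x\ne x^*}\frac{|\ip{x^*-x}h|}{\Delta_x},\qquad
z(\Lambda)=\min_{x\ne x^*}\frac{\Delta_x}{\|x^*-x\|_{\Lambda^{-1}}} .
\]
The seminorm $|h|_*$ is the relative change of the gaps under a shift $h$. If $|\beta-\theta|_*\le\delta\le1$, then $x^*$ is optimal at $\beta$ and $|\Delta_x(\beta)-\Delta_x|\le\delta\Delta_x$. In general, $|\Delta_x(\beta)-\Delta_x(\beta')|\le C|\beta-\beta'|_*$.

The number $z(\Lambda)$ is the smallest gap measured in posterior standard deviations. It increases with $\Lambda$, and the constraint in \eqref{eq:GL} says $z(H(\alpha))^2\ge2$. For $\beta\sim N(m,\Lambda^{-1})$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
|h|_*\le\frac{\|h\|_\Lambda}{z(\Lambda)},\qquad
\bE|\beta-\theta|_*\le\frac{\|m-\theta\|_\Lambda+\sqrt d}{z(\Lambda)} .
\end{equation}
With $r_*(m,\Lambda)=r(x^*;m,\Lambda)$, we also have
\begin{equation}\label{eq:r}
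r(x;m,\Lambda)=\ip{x^*-x}m+r_*(m,\Lambda)\ge(1-|m-\theta|_*)\Delta_x .
\end{equation}
The following estimates are proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:gauss}
Let $\beta\sim N(m,\Lambda^{-1})$, $z=z(\Lambda)$ and $Q=\|m-\theta\|_\Lambda$. For large $T$:
\begin{enumerate}
\item[(i)] $\bE\,U(\beta)\le C(1+|m-\theta|_*)+CL^2\|\Lambda\|^{1/2}$.
\item[(ii)] If $|m-\theta|_*\le0.04$, then $\bE[U(\beta)G]\le CL\,\bE G+CL^2\|\Lambda\|^{1/2}e^{-0.4z^2}$ for every random variable $G$ with values in $[0,1]$.
\item[(iii)] $r_*(m,\Lambda)\ge cz^{-1}e^{-(z+Q+2)^2/2}$. If $|m-\theta|_*\le\delta\le1/2$, then $r_*(m,\Lambda)\le Ce^{-(1-\delta)^2z^2/2}$.
\item[(iv)] If $|m-\theta|_*\le1/2$, $z\ge1$ and $|h|_*\le1/L$, then
\[
r_*(m+h,\Lambda)\le r_*(m,\Lambda)+C|h|_*\big(L\,r_*(m,\Lambda)+1/T\big).
\]
\item[(v)] $\bP[|\beta-\theta|_*\le1/2]\ge c\exp(-Q^2/2+c_0Q)$, where $c_0=z(\Lambda_{t_0})/4$.
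\end{enumerate}
\end{lemma}

\section{Frequentist optimality of Bayes-optimal policies}\label{sec:main}

\begin{theorem}[Attainment of the Graves--Lai bound]\label{thm:main}
Fix $\cX$ and the prior, and for each $T$ take any Bayes-optimal policy with horizon $T$. For every $\theta$ with a unique best action,
\[
\lim_{T\to\infty}\E\left|\frac{R_T}{\log T}-\GL(\theta)\right|=0 .
\]
\end{theorem}

The proof is in Section~\ref{sec:proofs}. We make three comments on the statement.

First, it holds at \emph{every} such $\theta$, however unlikely the prior finds it, and ties among suboptimal actions are allowed. No forced exploration is added after round $t_0$.

Second, the policy solves \eqref{eq:GL} although that program plays no part in its definition. Let $n_x$ be the number of plays of $x$. The proof shows that, with probability tending to one, the weights $(1+o(1))(n_x+C)/\log T$ are feasible for \eqref{eq:GL}. Their cost tends to $\GL(\theta)$ by the theorem.

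\begin{example}
Following \citet{ls17}, let $\cX=\{e_1,e_2,x_3\}\subset\R^2$ with $x_3=(1-\epsilon,2\epsilon)$, where $0<\epsilon<1/4$, and let $\theta=e_1$. The gaps of $e_2$ and $x_3$ are $1$ and $\epsilon$. Since plays of $e_1$ are free, \eqref{eq:GL} reduces to minimizing $\alpha_{e_2}+\epsilon\alpha_{x_3}$ subject to $\alpha_{e_2}+4\epsilon^2\alpha_{x_3}\ge8$. Hence $\GL(\theta)=8$, whereas gathering the same information through $x_3$ costs $2/\epsilon$. The Bayes-optimal policy plays $e_2$ about $8\log T$ times, four times as often as is needed to rule out $e_2$ itself.
\end{example}

Third, the convergence in Theorem~\ref{thm:main} is not claimed to be uniform. For the flat prior we have a complementary bound, which also covers ties for the best action.

\begin{theorem}[Uniform bound for the flat prior]\label{thm:flat}
Let $\Lambda_0=0$ and $\Delta_{\max}=\max_x\Delta_x$. There is a constant $C$, depending only on $\cX$, such that every Bayes-optimal policy satisfies
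\[
\E R_T\le C\big(\sqrt T+\Delta_{\max}\big)(\log T)^{3K+2}\qquad\text{for all }\theta\in\R^d\text{ and }T>K .
\]
\end{theorem}

\section{From Bayesian to frequentist bounds via improper mixtures}\label{sec:transfer}

In this section $\theta$ is arbitrary, and constants depend on it only through $\|m_0-\theta\|_{\Lambda_0}$. The two main bounds hold for any policy. We measure how misleading the posterior is by
\[
Q_t=\|m_t-\theta\|_{\Lambda_t},\qquad\oQ_n=\max_{t_0\le t\le n}Q_t .
\]

\subsection{The truncated cost of a misleading posterior}

The posterior mass near $\theta$ is roughly $e^{-Q_t^2/2}$, so we shall repeatedly have to pay its reciprocal. Under the flat prior this reciprocal has infinite mean. Its truncated mean is small, even after maximizing over time.

\begin{lemma}\label{lem:Q}
For $\max(2,t_0)\le n\le T$ and $a\ge0$, we have $\E\exp\big(\frac12(\oQ_n\wedge a)^2\big)\le C(\log n)^K(1+a)^{4K}$.
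\end{lemma}

\begin{proof}
We may draw the noise of each action $x$ from its own independent normal sequence. Let $Z_{x,j}$ be the standardized sum of its first $j$ terms, and put $W_x=\max_{j\le n}e^{Z_{x,j}^2/2}$. We have $\Lambda_t(m_t-\theta)=\Lambda_0(m_0-\theta)+\sum_x\sqrt{n_x}\,Z_{x,n_x}\,x$, where $n_x$ counts the plays of $x$ up to time $t$ and $Z_{x,0}=0$. Pairing this identity with $m_t-\theta$ and applying Cauchy--Schwarz gives
\[
Q_t^2\le\|m_0-\theta\|_{\Lambda_0}^2+\sum_xZ_{x,n_x}^2 .
\]
Thus $e^{\oQ_n^2/2}\le C\prod_xW_x$.

Apply Theorem~\ref{thm:ville} to $j^{-1/2}e^{Z_{x,j}^2/2}$, starting at $j=2^i$, with threshold $2^{-i/2}v$. By \eqref{eq:trunc}, for $v\ge1$,
\[
\P\Big[\max_{2^i\le j<2^{i+1}}e^{Z_{x,j}^2/2}\ge\sqrt2\,v\Big]\le\frac{1+2\sqrt{\log v}}v .
\]
Summing over $i$ and integrating over $v$ yields $\E[W_x\wedge y]\le C(\log n)(1+\log y)^2$ for $y\ge1$. The $W_x$ are independent and at least one, so $(\prod_xW_x)\wedge y\le\prod_x(W_x\wedge y)$. Take $y=e^{a^2/2}$.
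\end{proof}

\subsection{Transferring a bounded potential}

For $\ell\ge0$, define the \emph{localized prior} $\hat w(d\beta)=\exp(-\frac\ell2\|\beta-\theta\|_H^2)\,w(d\beta)$. It depends on $\theta$ and serves only in the analysis; the policy is unchanged. Its posteriors are given by
\[
\hat\Lambda_t=\Lambda_t+\ell H,\qquad\hat\Lambda_t(\hat m_t-\theta)=\Lambda_t(m_t-\theta),
\]
so that $\hat Q_t:=\|\hat m_t-\theta\|_{\hat\Lambda_t}\le Q_t$. We write $\hat\bE_t$ for its conditional expectations. The case $\ell=0$ is the original prior.

The next result says that if the Bayesian expectation of a future sum is always bounded, then the realized sum obeys nearly the same bound under the true parameter.

\begin{proposition}[Transfer]\label{prop:transfer}
Let $\max(2,t_0)\le n\le T$ and $0\le\ell\le n$. Let $g_t\ge0$ and $b_t>0$ be adapted, with $\hat\bE_t\sum_{j=t}^{T-1}g_j\le b_t$ for $t_0\le t<T$. Then, with $\P$-probability at least $1-n^{-2}$,
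\[
\sum_{j=t_0}^{t-1}g_j\le C(\log n)\max_{t_0\le j<t}b_j\qquad\text{for all }t_0<t\le n .
\]
\end{proposition}

\begin{proof}
Put $G_t=g_t/\max_{t_0\le j\le t}b_j$ and $D_t=\hat\bE_t\sum_{j=t}^{T-1}G_j$, so that $0\le D_t\le1$. Define
\[
S_t=(1+D_t)\exp\Big(\frac12\sum_{j=t_0}^{t-1}G_j\Big).
\]
Since $\hat\bE_t(1+D_{t+1})=1+D_t-G_t\le(1+D_t)e^{-G_t/2}$, we have $\hat\bE_tS_{t+1}\le S_t$.

Let $M_t$ be the mixture, over $\hat w(d\beta)$, of the likelihood ratios of $\beta$ against $\theta$ at time $t$. Completing the square gives
\[
M_t=C_0\,(\det\hat\Lambda_t)^{-1/2}e^{\hat Q_t^2/2},\qquad C_0=(2\pi)^{d/2}e^{-\|m_0-\theta\|_{\Lambda_0}^2/2}.
\]
Tonelli's theorem and Bayes' formula show that $\E[M_{t+1}S_{t+1}\mid\cF_t]=M_t\,\hat\bE_tS_{t+1}\le M_tS_t$. Hence $(M_tS_t)_{t\ge t_0}$ is an ENSM under $\P$.

Its initial value may be nonintegrable, but is at most $Ce^{Q_{t_0}^2/2}$. Lemma~\ref{lem:Q} therefore gives $\E[M_{t_0}S_{t_0}\wedge y]\le C\sqrt y$ for $y\ge1$. By Theorem~\ref{thm:ville}, with probability at least $1-n^{-2}$ we have $M_tS_t\le Cn^4$ for all $t$. Since $M_t\ge cn^{-d/2}$ for $t\le n$, it follows that $\sum_{j=t_0}^{t-1}G_j\le C\log n$ for all $t\le n$.
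\end{proof}

\subsection{Warm-up: the flat prior}

These two bounds already yield the uniform theorem.

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $x^*$ be any best action. Under the posterior at time $t$, the variable $\ip{x^*-A_{t+1}}\beta$ is normal, with mean at most $Q_t$ standard deviations below $\Delta_{A_{t+1}}$. Hence
\[
r_t\ge c\,(1+Q_t)^{-1}e^{-Q_t^2/2}\,\Delta_{A_{t+1}} .
\]
Since $f\le4\sqrt{TL}$, we also have $J_t\le\bE_tU(\beta)\le C(\sqrt{TL}+\Delta_{\max}+Q_t)$.

Apply Proposition~\ref{prop:transfer} with $\ell=0$, $n=T$, $g_t=r_t$ and $b_t=1+J_t$, and put $a=2\sqrt L$. On the resulting event, intersected with $\{\oQ_T\le a\}$,
\[
R_T\le K\Delta_{\max}+CL^{3/2}\big(\sqrt{TL}+\Delta_{\max}\big)\exp\big(\tfrac12(\oQ_T\wedge a)^2\big).
\]
By Lemma~\ref{lem:Q}, the exponential has mean at most $CL^{3K}$. By the same lemma and Markov's inequality, the complementary event has probability at most $CL^{3K}T^{-2}$, and there $R_T\le T\Delta_{\max}$.
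\end{proof}

\section{Consequences of Bellman optimality}\label{sec:bellman}

From now on $\theta$ has a unique best action, the policy is Bayes-optimal, and $T$ is large. We fix the scales
\[
\gamma=\log\log T,\qquad q=\gamma^2,\qquad\bar N=e^{\gamma^4},\qquad t_1=\lceil e^{\gamma^{16}}\rceil,\qquad\ell=\lceil\gamma^{40}\rceil .
\]
The exponents are chosen for convenience. Hats refer to this value of $\ell$.

\subsection{Testing and switching}

An optimal policy cannot be much improved on any set of parameters that a short experiment can recognize.

\begin{lemma}[Switching]\label{lem:switch}
Let $\beta\sim N(m,\Lambda^{-1})$, let $\pi$ attain $V_s(m,\Lambda)$, and let $\pi'$ be any policy. Let $k\ge1$ be an integer and $\varphi:\R^d\to[0,1]$ be measurable. For fixed $\beta$, let $g(\beta)$ be the mean of $\varphi(\beta+\xi)$, where $\xi\sim N(0,(kH)^{-1})$. Then
\[
\bE\big[g(\beta)\big(\Reg_s^\pi(\beta)-\Reg_s^{\pi'}(\beta)\big)\big]\le Ck\,\big(1+\bE|\beta-\theta|_*\big).
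\]
\end{lemma}

\begin{proof}
Play each action $k$ times and compute the least squares estimate $\beta+\xi$ from these rounds. Run $\pi'$ for $s$ further rounds with probability $\varphi(\beta+\xi)$, and otherwise run $\pi$, in both cases ignoring the data just collected. The regret at $\beta$ is
\[
k\sum_x\Delta_x(\beta)+g(\beta)\Reg_s^{\pi'}(\beta)+(1-g(\beta))\Reg_s^\pi(\beta).
\]
Stopping this procedure after $s$ rounds in total cannot increase its regret. The Bayes average of the display is therefore at least $\bE\,\Reg_s^\pi(\beta)$. Rearranging gives the claim.
\end{proof}

Combined with Proposition~\ref{prop:transfer}, this gives a crude bound on the number $N_t$ of suboptimal plays up to time $t$, and a lower bound on the information collected.

\begin{proposition}[Exploration]\label{prop:explore}
There is an event $\mathcal E$ with $\P[\mathcal E]\ge1-2T^{-2}$ such that:
\begin{enumerate}
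\item[(i)] $\E\big[N_T\one_{\mathcal E}\one_{\{\oQ_T>q\}}\big]\to0$.
\item[(ii)] On $\mathcal E\cap\{\oQ_T\le q\}$, we have $N_T\le\bar N$ and $z(\Lambda_t)^2\ge1.6\log t$ for $t_1\le t\le T$. Moreover, $z(\Lambda_T)^2\ge(2-o(1))L$.
\end{enumerate}
\end{proposition}

\subsection{Stability of the Bayes value}

Under the Bayesian law, accumulated regret plus remaining Bayes value is a martingale. Under $\P$ it acquires a drift, because the rewards do not follow their predictive distribution. We control this drift by showing that the value depends smoothly on the posterior mean once the posterior is concentrated. Call $\Lambda$ \emph{sharp} if
\[
z(\Lambda)^2\ge\max\{\gamma^{16},\ 1.5\log\|\Lambda\|\}.
\]

\begin{proposition}[Stability]\label{prop:stable}
Let $\Lambda$ be sharp, $s\le T$ and $|m'-\theta|_*\le0.02$. For every $m\in\R^d$,
\[
V_s(m',\Lambda)\le V_s(m,\Lambda)+C\gamma L\,|m'-m|_*+e^{-cz(\Lambda)^2}.
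\]
\end{proposition}

\subsection{Localization}

Before time $t_1$ the posterior need not be sharp, but the localized posterior is. The policy is not optimal for the latter. Put $\hat r_t=r(A_{t+1};\hat m_t,\hat\Lambda_t)$ and $\hat J_t=V_{T-t}(\hat m_t,\hat\Lambda_t)$. The loss of the policy in round $t+1$, as judged by the localized prior, is
\[
a_t=\hat r_t+\hat\bE_t\hat J_{t+1}-\hat J_t ,
\]
which is nonnegative by \eqref{eq:bellman}. These losses are negligible under the true parameter.

\begin{proposition}[Localization]\label{prop:local}
We have $\E\sum_{t=t_0}^{t_1-1}a_t\one_{\{\oQ_t\le q\}}\le\gamma^C$.
\end{proposition}

Theorem~\ref{thm:main} will follow by tracking $\hat J_t$ until time $t_1$ and $J_t$ afterwards.

\section{Key proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:explore}]
\emph{Counting suboptimal plays.} Apply Lemma~\ref{lem:switch} to the continuation of the policy from time $t$. Let $\pi'$ always play $x^*$, and let $\varphi$ be the indicator of $\{|\cdot-\theta|_*\le3/4\}$. Choose $k=\lceil CL\rceil$ so that $|\xi|_*\ge1/4$ has probability at most $1/T$.

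If $|\beta-\theta|_*\le1/2$, then $g(\beta)\ge1/2$ and $\Delta_x(\beta)\ge\Delta_x/2$ for all $x$. The regret of $\pi'$ vanishes unless $|\beta-\theta|_*>1$. In that case it is at most $CT(1+|\beta-\theta|_*)$, while $g(\beta)\le1/T$. Using \eqref{eq:cs}, we obtain
\[
\bE_t\big[(N_T-N_t)\one_{\{|\beta-\theta|_*\le1/2\}}\big]\le CL(1+Q_t).
\]
The left side equals $\bE_t\sum_{j=t}^{T-1}g_j$ with $g_j=\one_{\{A_{j+1}\ne x^*\}}\bP_j[|\beta-\theta|_*\le1/2]$.

Apply Proposition~\ref{prop:transfer} for the original prior, with $n=T$, to this sequence and also to $(g_t,b_t)=(r_t,1+J_t)$. Let $\mathcal E$ be the intersection of the two events. On $\mathcal E$, Lemma~\ref{lem:gauss}(v) gives
\begin{equation}\label{eq:crude}
N_T\le CL^2(1+\oQ_T)\exp\big(\oQ_T^2/2-c_0\oQ_T\big),
\end{equation}
and we also have
\begin{equation}\label{eq:sumr}
\sum_{j=t_0}^{t-1}r_j\le CL\max_{t_0\le j<t}(1+J_j)\qquad\text{for all }t_0<t\le T .
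\end{equation}
Split according to the integer part $i$ of $\oQ_T$, and use Lemma~\ref{lem:Q} with $a=i+1$. The expectation in (i) is then at most
\[
CL^{K+2}\sum_{i\ge\lfloor q\rfloor}(2+i)^{4K+1}e^{-c_0i},
\]
which tends to zero since $q=\gamma^2$ and $L=e^\gamma$. On $\mathcal E\cap\{\oQ_T\le q\}$, \eqref{eq:crude} gives $N_T\le\bar N$. We work on this event from now on.

\emph{Growth of information.} Write $z_t=z(\Lambda_t)$, and let $t_1^{1/4}\le t\le T$. At least $t/2$ indices $j\in[t_0,t)$ have $A_{j+1}=x^*$. Since $z_j\le z_t$, Lemma~\ref{lem:gauss}(iii) and \eqref{eq:sumr} give
\[
t\,z_t^{-1}e^{-(z_t+q+2)^2/2}\le CL\max_{t_0\le j<t}(1+J_j).
\]
In this range, $L=t^{o(1)}$ and $q=o(\sqrt{\log t})$. Hence, for fixed $\kappa\in[0,1)$,
\begin{equation}\label{eq:boot}
\max_{t_0\le j<t}J_j\le t^{\kappa+o(1)}\quad\Longrightarrow\quad z_t^2\ge(2-2\kappa-o(1))\log t .
\end{equation}
We use this implication three times.

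By Lemma~\ref{lem:gauss}(i), $J_j\le CL^2\sqrt{j+1}$ for all $j$. Thus \eqref{eq:boot} applies with $\kappa=1/2$, and $z_t^2\ge(1-o(1))\log t$ for $t\ge t_1^{1/4}$.

For $j\ge t_1^{1/4}$ we now have $|m_j-\theta|_*\le q/z_j=o(1)$, so Lemma~\ref{lem:gauss}(ii) gives $J_j\le j^{0.1+o(1)}$. For smaller $j$ we have $J_j\le CL^2t_1^{1/8}$. Thus \eqref{eq:boot} applies with $\kappa=1/8$ for $t\ge t_1$, which gives $z_t^2\ge1.6\log t$.

Finally, Lemma~\ref{lem:gauss}(ii) now gives $J_j\le CL$ for $j\ge t_1$, while $J_j\le CL^2\sqrt{t_1}=T^{o(1)}$ for $j<t_1$. So \eqref{eq:boot} applies with $\kappa=0$ at $t=T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Write $z=z(\Lambda)$ and $\mathcal B=\{m:|m-\theta|_*\le0.04\}$. Sharpness gives $\|\Lambda\|^{1/2}\le e^{z^2/3}$. By Lemma~\ref{lem:gauss}(ii), for $m\in\mathcal B$ and $\beta\sim N(m,\Lambda^{-1})$,
\begin{equation}\label{eq:safe}
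\bE[U(\beta)G]\le CL\,\bE G+e^{-cz^2},\qquad\text{and so}\qquad V_s(m,\Lambda)\le CL .
\end{equation}
If $m\notin\mathcal B$, then $|m'-m|_*\ge0.02$, and the claim follows from $V_s(m',\Lambda)\le CL$. Assume therefore that $m\in\mathcal B$, and let $\pi$ attain $V_s(m,\Lambda)$.

\emph{Regret incurred far from $\theta$.} We first show that
\begin{equation}\label{eq:out}
\bE\big[\Reg_s^\pi(\beta)\one_{\{|\beta-\theta|_*\ge1\}}\big]\le C\gamma .
\end{equation}
Use Lemma~\ref{lem:switch} with $\pi'$ equal to UCB and $\varphi$ the indicator of $\{|\cdot-\theta|_*>1/2\}$. Choose $k=\lceil C\gamma\rceil$ so that $|\xi|_*\ge1/4$ has probability at most $1/L$. Then $g(\beta)\ge1/2$ when $|\beta-\theta|_*\ge1$, and $g(\beta)\le1/L$ when $|\beta-\theta|_*\le1/4$. Since $\bP[|\beta-\theta|_*>1/4]\le Ce^{-cz^2}$, we get $\bE\,g(\beta)\le2/L$. Hence $\bE[g(\beta)U(\beta)]\le C$ by \eqref{eq:safe}, and \eqref{eq:out} follows.

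\emph{A small shift.} Let $m+h\in\mathcal B$ and $|h|_*\le1/L$. We construct a policy for the prior $N(m+h,\Lambda^{-1})$, whose parameter we write as $\beta+h$. After playing $x$, subtract $\ip xh$ from the reward. The result is an observation from the model with parameter $\beta$, so we can feed it to $\pi$.

Let $(m^{(j)},\Lambda^{(j)})$ be the posterior of $\beta$ after $j$ rounds of $\pi$, and let $x^{(j)}$ be its next action. Follow $\pi$ until
\[
\tau=\min\{j:|m^{(j)}-\theta|_*>1/2\}\wedge s ,
\]
and use UCB afterwards. The process $\exp(\|m^{(j)}-m\|_\Lambda^2/4)$ is a submartingale with mean at most $\bE\exp(\|\beta-m\|_\Lambda^2/4)=2^{d/2}$. Doob's inequality and \eqref{eq:cs} give $\bP[\tau<s]\le Ce^{-cz^2}$. By \eqref{eq:safe} at $m+h$, the UCB phase therefore costs at most $CLe^{-cz^2}$.

For $j<\tau$ we have $\ip{x^*-x}{m^{(j)}}\ge\Delta_x/2$. Put $\rho_j=r_*(m^{(j)},\Lambda^{(j)})$. By \eqref{eq:r} and Lemma~\ref{lem:gauss}(iv),
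\[
r(x^{(j)};m^{(j)}+h,\Lambda^{(j)})\le(1+2|h|_*)\,r(x^{(j)};m^{(j)},\Lambda^{(j)})+C|h|_*(L\rho_j+1/T).
\]
Summing over $j<\tau$ and taking expectations,
\begin{equation}\label{eq:shift}
V_s(m+h,\Lambda)\le(1+2|h|_*)V_s(m,\Lambda)+C|h|_*\Big(1+L\,\bE\sum_{j<\tau}\rho_j\Big)+CLe^{-cz^2}.
\end{equation}

It remains to bound the sum. If $x^{(j)}=x^*$, then $\rho_j$ is the conditional expected regret of that round, and it arises only from $\{|\beta-\theta|_*\ge1\}$. These terms contribute at most $C\gamma$ by \eqref{eq:out}. If $x^{(j)}\ne x^*$, then Lemma~\ref{lem:gauss}(iii) and \eqref{eq:r} give
\[
\rho_j\le Ce^{-z^2/8}\le L^{-1}r(x^{(j)};m^{(j)},\Lambda^{(j)}).
\]
These terms contribute at most $V_s(m,\Lambda)/L\le C$. Thus \eqref{eq:shift} becomes
\[
V_s(m+h,\Lambda)\le V_s(m,\Lambda)+C\gamma L|h|_*+CLe^{-cz^2}.
\]

To finish, divide the segment from $m$ to $m'$, which lies in $\mathcal B$, into $\lceil L\rceil$ equal pieces and add the resulting bounds. Since $z^2\ge\gamma^{16}$, powers of $L$ can be absorbed into $e^{-cz^2}$ by decreasing $c$.
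\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Apply Lemma~\ref{lem:switch} to the continuation $\pi$ of the policy from time $t$. Take $k=2\ell$ and $\varphi=\exp(-\ell\|\cdot-\theta\|_H^2)$, and let $\pi'$ attain $\hat J_t$. A Gaussian integral gives
\[
g(\beta)=2^{-d/2}\exp\big(-\tfrac\ell2\|\beta-\theta\|_H^2\big).
\]
Reweighting the posterior by $g$ thus produces exactly the localized posterior. Since $\hat\Lambda_t\preceq C\ell\Lambda_t$, the normalizing constant satisfies
\[
\bE_t\,g(\beta)=2^{-d/2}\Big(\frac{\det\Lambda_t}{\det\hat\Lambda_t}\Big)^{1/2}e^{(\hat Q_t^2-Q_t^2)/2}\ge c\,\ell^{-d/2}e^{-Q_t^2/2}.
\]
By telescoping and Lemma~\ref{lem:switch},
\[
\hat\bE_t\sum_{j=t}^{T-1}a_j=\hat\bE_t\Reg^\pi_{T-t}(\beta)-\hat J_t\le C\ell^{1+d/2}(1+Q_t)e^{Q_t^2/2}=:b_t .
\]
Now use Proposition~\ref{prop:transfer} for the localized prior, with $n=t_1$. On the resulting event,
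\[
\sum_{t=t_0}^{t_1-1}a_t\one_{\{\oQ_t\le q\}}\le C(\log t_1)\,\ell^{1+d/2}q\,\exp\big(\tfrac12(\oQ_{t_1}\wedge q)^2\big).
\]
By Lemma~\ref{lem:Q}, the right side has mean at most $\gamma^C$. The complementary event has probability at most $t_1^{-2}$. There we use $a_t\le b_t$ to bound the sum by $t_1\gamma^Ce^{q^2/2}$, so its contribution tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\zeta$ be the first time $t\in[t_0,T]$ at which
\[
Q_t>q,\qquad\text{or}\qquad N_t>\bar N,\qquad\text{or}\qquad t\ge t_1\ \text{and}\ z(\Lambda_t)^2<1.6\log t ,
\]
with $\zeta=\infty$ if there is none. Proposition~\ref{prop:explore} gives
\begin{equation}\label{eq:bad}
\E\big[R_T\one_{\{\zeta\le T\}}\big]\to0 .
\end{equation}
For $t\le t_1$, the matrix $\hat\Lambda_t$ is sharp, with $z(\hat\Lambda_t)\ge c\gamma^{20}$. For $t_1\le t<\zeta$, both $\Lambda_t$ and $\Lambda_{t+1}$ are sharp, with $z(\Lambda_t)\ge\gamma^8$. By \eqref{eq:cs}, before time $\zeta$ we therefore have $|\hat m_t-\theta|_*\le\gamma^{-6}$ for $t\le t_1$, and $|m_t-\theta|_*\le\gamma^{-6}$ for $t\ge t_1$. Put
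\[
\hat I_t=\hat J_t\one_{\{t<\zeta\}},\qquad I_t=J_t\one_{\{t<\zeta\}} .
\]

\emph{Step 1: the drift in one round.} Suppose that $\|m-\theta\|_\Lambda\le q$, that $x$ is played, and that $\Lambda^+$ is sharp. Put $v=\|x\|_{\Lambda^{-1}}^2$ and $z^+=z(\Lambda^+)$. The innovation $Y-\ip xm$ has law $N(\ip x{\theta-m},1)$ under $\P$, and $N(0,1+v)$ under $\bP$. Building both from one standard normal, we couple them so that their expected distance is at most $(q+1)\sqrt v$. Also, $|(\Lambda^+)^{-1}x|_*\le\sqrt v/z^+$ by \eqref{eq:cs}. Proposition~\ref{prop:stable} now gives
\begin{equation}\label{eq:drift}
\E\big[V_s(m^+,\Lambda^+)\one_{\{|m^+-\theta|_*\le0.02\}}\big]\le\bE\,V_s(m^+,\Lambda^+)+\frac{C\gamma Lq\,v}{z^+}+e^{-c(z^+)^2}.
\end{equation}
If $x$ has been played $n$ times before, then $v\le C/(n+1)$. Hence the values of $v$ over any $n'\ge2$ rounds sum to at most $C\log n'$.

\emph{Step 2: the initial value.} We claim that
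\begin{equation}\label{eq:init}
\hat I_{t_0}\le(\GL(\theta)+o(1))L .
\end{equation}
Assume $t_0<\zeta$. Fix $\alpha$ feasible for \eqref{eq:GL} and $\eta>0$, and choose $\delta\in(0,1/2]$ with $(1-\delta)^2(1+\eta)\ge1$. Starting from the localized posterior at $t_0$, play each $x$ exactly $\lceil(1+\eta)\alpha_xL\rceil$ times, reaching a posterior $(m',\Lambda')$. Commit to $x^*$ if $|m'-\theta|_*\le\delta$, and otherwise use UCB.

By \eqref{eq:cs} and Jensen's inequality, $\hat\bE_{t_0}|m'-\theta|_*\le\hat\bE_{t_0}|\beta-\theta|_*=o(1)$. The first stage therefore costs $(1+\eta)L\sum_x\alpha_x\Delta_x+o(L)$. Since $z(\Lambda')^2\ge2(1+\eta)L$, committing costs at most $C$ by Lemma~\ref{lem:gauss}(iii). The UCB branch has probability $o(1)$, so it costs $o(L)$ by \eqref{eq:safe}. As $\alpha$ and $\eta$ are arbitrary, \eqref{eq:init} follows.

\emph{Step 3: the early rounds.} For $t_0\le t<t_1\wedge\zeta$, apply \eqref{eq:drift} to the localized posterior:
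\[
\hat r_t+\E[\hat I_{t+1}\mid\cF_t]\le\hat I_t+a_t+CL\gamma^{-17}\|A_{t+1}\|^2_{\hat\Lambda_t^{-1}}+e^{-c\gamma^{40}} .
\]
The last two terms sum to at most $CL\gamma^{-17}\log t_1+t_1e^{-c\gamma^{40}}=o(L)$. With Proposition~\ref{prop:local} and \eqref{eq:init}, we obtain
\begin{equation}\label{eq:early}
\E\sum_{t_0\le t<t_1\wedge\zeta}\hat r_t+\E\hat I_{t_1}\le(\GL(\theta)+o(1))L .
\end{equation}

\emph{Step 4: removing the localization.} Assume $t_1<\zeta$. From the actual posterior at $t_1$, play each action $\ell$ times and then continue optimally. The precision becomes $\hat\Lambda_{t_1}$, and the new mean $m''$ satisfies $\bE_{t_1}|m''-\theta|_*\le C\gamma^{-6}$ by \eqref{eq:cs}. Thus
\[
J_{t_1}\le C\ell+\bE_{t_1}V_{T-t_1}(m'',\hat\Lambda_{t_1}).
\]
When $|m''-\theta|_*\le0.02$, Proposition~\ref{prop:stable} bounds the last value by $\hat J_{t_1}+C\gamma L|m''-\hat m_{t_1}|_*+1$. The complementary event has probability $o(1)$. On it we bound the value by the conditional expectation of $U(\beta)$, so it contributes $o(L)$ by \eqref{eq:safe}. Hence
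\begin{equation}\label{eq:hand}
I_{t_1}\le\hat I_{t_1}+o(L).
\end{equation}

\emph{Step 5: the late rounds.} There are too many late rounds to sum \eqref{eq:drift} over all of them. We use it only for the set $\mathcal S$ of times $t\in[t_1,\zeta\wedge T)$ with $A_{t+1}\ne x^*$, which has at most $\bar N+1$ elements. The event $\{t\in\mathcal S\}$ belongs to $\cF_t$, and $J_t=r_t+\bE_tJ_{t+1}$. Therefore
\begin{equation}\label{eq:explsteps}
\E\sum_{t\in\mathcal S}r_t\le\E\sum_{t\in\mathcal S}(I_t-I_{t+1})+CL\gamma^{-5}\log\bar N+C\bar Nt_1^{-c}.
\end{equation}
The last two terms are $o(L)$.

The other times in $[t_1,\zeta\wedge T)$ form at most $\bar N+2$ intervals $[t,t')$ during which only $x^*$ is played. We show that on each of them, pathwise,
\begin{equation}\label{eq:run}
I_{t'}\le I_t+C\gamma Lq\sqrt{\bar N/t_1}+t_1^{-c}.
\end{equation}
If $t'=\zeta$, then $I_{t'}=0$. If $x^*=0$, the posterior does not change and only the horizon shrinks. We may therefore assume $t'<\zeta$ and $x^*\ne0$.

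Treat the interval as fixed, and let $m''\sim N(m_t,\Lambda_t^{-1}-\Lambda_{t'}^{-1})$. This is the law of the posterior mean after $t'-t$ free observations of $x^*$. Hence $J_t\ge\bE\,V_{T-t'}(m'',\Lambda_{t'})$, and Proposition~\ref{prop:stable} gives
\[
J_{t'}\le J_t+C\gamma L\,\bE|m_{t'}-m''|_*+t_1^{-c}.
\]
Both $m_{t'}-m_t$ and $m''-m_t$ are multiples of $\Lambda_t^{-1}x^*$. They satisfy $\|m_{t'}-m_t\|_{\Lambda_t}\le Q_{t'}+Q_t\le2q$ and $\bE\|m''-m_t\|_{\Lambda_t}\le1$.

Write $\Lambda_t=B+n\,x^*x^{*\top}$, where $n\ge t_1/2$ counts the plays of $x^*$ after round $t_0$. Then $B\succeq\Lambda_{t_0}$ and $\|B\|\le C\bar N$. Any multiple $h$ of $\Lambda_t^{-1}x^*$ is also a multiple of $B^{-1}x^*$, so
\[
\|h\|_{\Lambda_t}^2=\|h\|_B^2\big(1+n\|x^*\|_{B^{-1}}^2\big)\ge c\,|h|_*^2\,t_1/\bar N .
\]
This proves \eqref{eq:run}.

The errors in \eqref{eq:run} sum to $o(1)$ over all the intervals. Since $I_{\zeta\wedge T}=0$, telescoping gives $\sum_{t\in\mathcal S}(I_t-I_{t+1})\le I_{t_1}+o(1)$. With \eqref{eq:explsteps},
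\begin{equation}\label{eq:late}
\E\sum_{t\in\mathcal S}r_t\le\E I_{t_1}+o(L).
\end{equation}

\emph{Step 6: conclusion.} By \eqref{eq:r},
\[
R_{\zeta\wedge T}\le C+(1-\gamma^{-6})^{-1}\Big(\sum_{t_0\le t<t_1\wedge\zeta}\hat r_t+\sum_{t\in\mathcal S}r_t\Big).
\]
Combining \eqref{eq:bad}, \eqref{eq:early}, \eqref{eq:hand} and \eqref{eq:late} yields $\E R_T\le(\GL(\theta)+o(1))L$.

For the reverse inequality, let $n_x$ be the total number of plays of $x$. Since $\Lambda_T\preceq\sum_x(n_x+C)xx^\top$, the weights $2(n_x+C)/z(\Lambda_T)^2$ are feasible for \eqref{eq:GL}. Hence
\[
R_T\ge\tfrac12\GL(\theta)\,z(\Lambda_T)^2-C .
\]
By Lemma~\ref{lem:Q}, $\P[\oQ_T>q]\to0$. Proposition~\ref{prop:explore}(ii) then shows that $R_T\ge(\GL(\theta)-o(1))L$ with probability tending to one. So $\E(\GL(\theta)-R_T/L)^+\to0$. Together with the upper bound on $\E R_T$, this gives convergence in $L^1$.
\end{proof}

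\section{Discussion and summary}\label{sec:disc}

We showed that minimizing Bayes regret in a Gaussian linear bandit also achieves the best possible frequentist constant at each parameter with a unique best action. The proof never computes the policy. It uses Bellman's equation, comparisons with policies that test and then switch, and the extended Ville's inequality to carry the resulting bounds over to a fixed parameter. Table~\ref{tab:summary} places the result among its predecessors.

\begin{table}[!h]\footnotesize\centering
\begin{tabular}{p{3.5cm}p{3.2cm}p{3.4cm}p{3.5cm}}
\toprule
\emph{Policy}&\emph{Arms}&\emph{Frequentist regret}&\emph{Reference}\\
\midrule
Bayes-optimal&two, independent&$O(\log T)$&\citet{lat16}\\
Posterior quantiles&independent&optimal constant&\citet{kaufmann}\\
Designed around \eqref{eq:GL}&linear&optimal constant&\citet{ls17}\\
Bayes-optimal&linear&optimal constant&Theorem~\ref{thm:main}\\
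Bayes-optimal, flat prior&linear&$\sqrt T$ up to logarithms&Theorem~\ref{thm:flat}\\
\bottomrule
\end{tabular}
\caption{Frequentist guarantees for Bayesian and asymptotically optimal policies.}\label{tab:summary}
\end{table}

Several questions are left unanswered. Theorem~\ref{thm:main} is purely asymptotic, and our choice of scales gives no useful estimate at practical horizons. The second-order term, and the exact behavior when the best action is tied, are unknown to us. The stability argument translates Gaussian observations, so other reward distributions, non-Gaussian priors and Markov decision processes will need a substitute for it. Finally, solving \eqref{eq:bellman} is expensive, and it would be useful to know how accurately it must be solved for the conclusion to survive.

\appendix
\section{Omitted proofs}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
(i) Each gap $\Delta_x(\beta)$ equals $\ip{y-x}\beta$ for some $y$, so
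\[
U(\beta)\le C(1+|\beta-\theta|_*)+\sum_{x\ne y}f(\ip{y-x}\beta).
\]
For $x\ne y$, the density of $\ip{y-x}\beta$ is at most $C\|\Lambda\|^{1/2}$. Moreover, $\int_{-1}^1f\le CL^2$, and $f\le16L$ outside $[-1,1]$. Since $\|\Lambda\|\ge c$ and $\bE|\beta-m|_*\le C$, the claim follows.

(ii) On $\{|\beta-\theta|_*\le0.99\}$ we have $U(\beta)\le CL$. Outside this set, $\|\beta-m\|_\Lambda>0.95z$ by \eqref{eq:cs}. Since $0.45\cdot0.95^2>0.4$, the indicator of the complement is at most $\exp(0.45\|\beta-m\|_\Lambda^2-0.4z^2)$. Multiplying the $N(m,\Lambda^{-1})$ density by $\exp(0.45\|\beta-m\|_\Lambda^2)$ gives $10^{d/2}$ times the $N(m,10\Lambda^{-1})$ density. The argument for (i) applies to the latter.

For the next two parts, let $\phi$ and $\bar\Phi$ be the standard normal density and tail, and let $\psi(u)=\int_u^\infty(v-u)\phi(v)\,dv$. For $x\ne x^*$, put $\sigma_x=\|x^*-x\|_{\Lambda^{-1}}\le C$ and $u_x=\ip{x^*-x}m/\sigma_x$. Then
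\[
\max_{x\ne x^*}\sigma_x\psi(u_x)\le r_*(m,\Lambda)\le\sum_{x\ne x^*}\sigma_x\psi(u_x).
\]

(iii) For the action attaining $z$, we have $\sigma_x=\Delta_x/z$ and $u_x\le z+Q$. Thus $\psi(u_x)\ge\bar\Phi(z+Q+1)\ge\phi(z+Q+2)$, which gives the lower bound. If $|m-\theta|_*\le\delta$, then $u_x\ge(1-\delta)z$ for all $x\ne x^*$. The upper bound follows from $\psi(u)\le e^{-u^2/2}$ for $u\ge0$.

(iv) Here $u_x\ge\Delta_x/(2\sigma_x)\ge1/2$. We have
\[
\Delta_{x^*}(\beta+h)-\Delta_{x^*}(\beta)\le C|h|_*\one_{\{\Delta_{x^*}(\beta+h)>0\}},
\]
and the event on the right has probability at most $\sum_{x\ne x^*}\bar\Phi((1-2/L)u_x)$. A term with $u_x^2>4L$ is at most $1/T$. If $u_x^2\le4L$, Mills' ratio gives $\bar\Phi((1-2/L)u_x)\le C\phi(u_x)/u_x$. It also gives
\[
\psi(u_x)\ge u_x^{-1}\bar\Phi(u_x+1/u_x)\ge c\,\phi(u_x)/u_x^2 .
\]
Since $\sigma_x\ge c/u_x$, such a term is at most $Cu_x^2\sigma_x\psi(u_x)\le CL\,r_*(m,\Lambda)$.

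(v) By \eqref{eq:cs}, the event contains $\{\|\beta-\theta\|_\Lambda\le2c_0\}$. In standardized coordinates this is a ball of radius $2c_0$ whose center has norm $Q$. It contains a ball of radius $c_0/2$ whose points all have norm at most $\max\{Q-c_0,\,c_0/2\}$. Its probability is therefore at least $c\exp(-(Q-c_0)^2/2)$, which gives the claim.
\end{proof}

\end{document}
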